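\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{\bf Sharp Conditions for Anomalous Self-similarity in a Thermal-Diffusive Combustion System with Critical Nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the system $u_{1,t}=\Delta u_1-u_1u_2^{2/N}$, $u_{2,t}=d\Delta u_2+u_1u_2^{2/N}$ on $\R^N$, with $d>0$ and non-negative, bounded, integrable data $(a_1,a_2)$ of total mass $A$. For $N=1$ and rapidly decaying data, Bricmont, Kupiainen and Xin proved that $u_1$ becomes self-similar with an anomalous exponent $E_A$. We show, for $N=1,2$, that this happens if and only if $\int|x|^{2E_A}a_1$ and $\int a_2\log(2+|x|)$ are finite. If only the first integral is finite, the profile persists and the power law acquires an explicit slowly varying factor. In every dimension, under a logarithmic condition on the tails, we find the asymptotics of $u_1$ whether or not its moment is finite, and we determine the domain of attraction of the anomalous profile. The proof follows each reactant particle to the place and time at which it reacts, and combines this with an asymptotic integration lemma.
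\end{abstract}

\section{Introduction.}

This paper concerns the large time behavior of the thermal-diffusive combustion system
\begin{equation}\label{sys}
u_{1,t}=\Delta u_1-u_1u_2^m,\qquad u_{2,t}=d\Delta u_2+u_1u_2^m,\qquad x\in\R^N,\quad m=\frac2N .
\end{equation}
The Lewis number $d>0$ is arbitrary. Throughout, the initial data $a_1,a_2\in L^1\cap L^\infty$ are non-negative, neither vanishes identically, and their size is unrestricted. The exponent $m$ is critical, because the scaling $u_i\mapsto L^Nu_i(Lx,L^2t)$ preserves both the equations and the total mass $A=\int(a_1+a_2)\,dx$. The cases $N=1$ and $N=2$ describe cubic and quadratic autocatalysis.

Systems of this type were studied by Masuda \cite{M} on bounded domains, by Billingham and Needham \cite{BN} for front-like data, and by Collet and Xin \cite{CX} for bounded data on $\R^N$. For small integrable data on the line, Berlyand and Xin \cite{BX} obtained self-similar upper and lower bounds. Bricmont, Kupiainen and Xin \cite{BKX} then found the exact asymptotics, (\ref{main}) below, for $N=1$ and data of any size. They require both $a_i$ to be $O(|x|^{-q})$ with $q\ge q(A)$, where the exponent $q(A)$ is left undetermined. Qi obtained such asymptotics under milder decay on the line \cite{Q2} and in the plane \cite{Q1}, and Li and Qi \cite{LQ} treated other cubic reaction rates.

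Those results give sufficient conditions for anomalous self-similarity. Here we give a necessary and sufficient condition, and we compute the asymptotics beyond its range.

Put $\jb x=(1+|x|^2)^{1/2}$, $G(x,t)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$ and $\phi=G(\cdot,d)$. For $\alpha\geq0$, let $E_\alpha$ be the lowest eigenvalue of
\[
\cL_\alpha=-\Delta-\tfrac12x\cdot\nabla-\tfrac N2+\alpha^m\phi^m
\quad\text{on}\quad \cH=L^2(\R^N,e^{|x|^2/4}dx),
\]
and let $\psi_\alpha>0$ be the normalized eigenfunction. We have $E_\alpha>0$ for $\alpha>0$. The scaled solutions are
\[
\tilde u_i(x,t)=t^{N/2}u_i(\sqrt t\,x,t).
\]
In terms of the tail $T(R)=\int_{|x|>R}(a_1+a_2)\,dx$, we shall sometimes assume
\begin{equation}
\int_1^\infty T(R)^{m_0}\,\frac{dR}R<\infty,\qquad m_0=\min(1,m).\tag{D}
\end{equation}
For $N\le2$ this says that $\int(a_1+a_2)\log\jb x\,dx<\infty$. Our main result is:

\begin{Th}[Sharp condition for self-similarity]\label{T1}
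For all data, $\tilde u_2(\cdot,t)\to A\phi$ in $L^1\cap L^\infty$ as $t\to\infty$. Let $N\le 2$, or let $N\ge3$ and assume {\rm(D)}. Then there is a $B\in(0,\infty)$ such that
\begin{equation}\label{main}
t^{E_A}\tilde u_1(\cdot,t)\longrightarrow B\psi_A\quad\text{in }L^1\cap L^\infty
\end{equation}
if and only if
\begin{equation}\label{crit}
\int|x|^{2E_A}a_1\,dx<\infty\qquad\text{and}\qquad\int a_2\log\jb x\,dx<\infty .
\end{equation}
If (\ref{crit}) fails, then $t^{E_A}\tilde u_1\to+\infty$ uniformly on compact sets.
\end{Th}

The two conditions in (\ref{crit}) fail in different ways. A heavy tail of $a_2$ makes the exponent depend on time, through the mass initially within the diffusion length. Define
\begin{equation}\label{rho}
\alpha(t)=A-T(\sqrt t),\qquad \rho(t)=\exp\int_1^tE_{\alpha(s)}\frac{ds}s\ \le\ t^{E_A}\qquad(t\geq1).
\end{equation}

\begin{Th}[Running exponent]\label{T2}
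Let $N\le2$ and $\int\rho(\jb x^2)a_1\,dx<\infty$. Then, with no further condition on $a_2$, there is a $B\in(0,\infty)$ such that $\rho(t)\tilde u_1(\cdot,t)\to B\psi_A$ in $L^1\cap L^\infty$.
\end{Th}

A heavy tail of $a_1$ can change the profile as well. Let $K(x,t;y)$, $y\ne0$, be the fundamental solution, with source at $y$ at time $0$, of the linear equation
\[
U_t=\Delta U-WU,\qquad W(x,t)=t^{-1}A^m\phi^m(x/\sqrt t)
\]
(see (\ref{K})). Put
\[
U(x,t)=\int K(x,t;y)a_1(y)\,dy,\qquad J(t)=\int_{|y|^2\le t}|y|^{2E_A}a_1(y)\,dy,
\]
and $\tilde U(x,t)=t^{N/2}U(\sqrt t\,x,t)$. Note that $U$ depends on $a_2$ only through $A$.

\begin{Th}[Slowly decaying reactant]\label{T3}
Let $N\geq1$ and assume {\rm(D)}.
\begin{enumerate}
\item[a)] For every $\eta>0$ there is a $C_\eta$ such that, for all large $t$ and all $x$,
\begin{equation}\label{uU}
|\tilde u_1(x,t)-\tilde U(x,t)|\le\eta\,\tilde U(x,t)+C_\eta t^{-E_A}e^{-|x|^2/8}.
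\end{equation}
\item[b)] If $J(\infty)=\infty$, then $t^{E_A}\tilde U\to\infty$ and $\tilde u_1/\tilde U\to1$, uniformly on compact sets, and $\|u_1-U\|_p=o(\|U\|_p)$ for $1\le p\le\infty$.
\item[c)] We have $\tilde u_1/\|\tilde u_1\|_1\to\psi_A/\|\psi_A\|_1$ in $L^1$ if and only if $J$ is slowly varying, that is, $J(2t)/J(t)\to1$. If $J$ is slowly varying and unbounded, then
\begin{equation}\label{Jlim}
\frac{t^{E_A}}{J(t)}\,\tilde u_1(\cdot,t)\longrightarrow\kappa\psi_A\quad\text{in }L^1\cap L^\infty,
\end{equation}
where $\kappa>0$ is defined in (\ref{kappa}) and depends only on $A,d,N$.
\end{enumerate}
\end{Th}

\begin{Rem}\label{R1}
Let $\cB_q$ be the space with norm $\sup_x(1+|x|)^q|f(x)|$ used in \cite{BKX}. Data in $\cB_q\times\cB_q$ with any $q>N$ satisfy (D), so Theorems \ref{T1} and \ref{T3} give the asymptotics for all of them. If $q>N+2E_A$, then (\ref{main}) holds in the norm of $\cB_q$, and for $N\le2$ so does $\tilde u_2\to A\phi$. If $N<q\le N+2E_A$, then (\ref{main}) fails for $a_1=c\jb x^{-q}$. Thus the threshold in \cite{BKX} is exactly $1+2E_A$. It grows slowly with the mass, since $E_A\sim\frac d4\log A$ as $A\to\infty$ (see the Appendix).
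\end{Rem}

\begin{Rem}\label{R2}
Suppose that (D) holds and $a_1(x)\sim c|x|^{-q}$ at infinity, with $c>0$. Then, in $L^1\cap L^\infty$,
\begin{align*}
t^{E_A}(\log t)^{-1}\,\tilde u_1&\to\tfrac12c\kappa|S^{N-1}|\,\psi_A &&\text{if }q=N+2E_A,\\
t^{(q-N)/2}\,\tilde u_1&\to c\int K(\cdot,1;z)|z|^{-q}dz&&\text{if }N<q<N+2E_A .
\end{align*}
For an example of Theorem \ref{T2}, let $a_1$ have compact support and let $T(R)\sim c/\log R$. Then $\rho(t)=t^{E_A}(\log t)^{-2cE_A'+o(1)}$, where $E'_A=dE_A/dA>0$.
\end{Rem}

\begin{Rem}
We do not determine the decay of $u_1$ when (D) fails and Theorem \ref{T2} does not apply. Nor do we discuss convergence rates or the continuity of $B$ in the data, which \cite{BKX} provides for large $q$. We know \cite{Q1,Q2} only in summary, and we claim no priority for the sufficiency of pointwise power decay when $N\le2$.
\end{Rem}

\begin{Rem}
The operator $\cL_A$, the use of Mehler's formula, and the idea of obtaining a first decay of $u_1$ from the heat flow of $a_2$ are taken from \cite{BX,BKX}. The space $\cH$ goes back to Escobedo and Kavian \cite{EK}. Lemma \ref{Lev} is a Hilbert space version of Levinson's asymptotic integration \cite{L}. Theorem \ref{T3}c is modelled on the domain of attraction of the normal law \cite{F}. Profiles selected by slowly decaying tails are familiar for scalar equations with absorption \cite{KP}.
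\end{Rem}

Section 2 contains the global bounds. In Section 3 we compare $\tilde u_2$ with a Gaussian, with an error that is integrable in $\log t$ for all data. Section 4 proves Theorem \ref{T2} and the sufficiency of (\ref{crit}). Section 5 proves Theorem \ref{T3} and completes the proof of Theorem \ref{T1}. Two linear lemmas are proved in the Appendix.

\section{A priori bounds.}

By a solution we mean a non-negative solution of the Duhamel form of (\ref{sys}) that is bounded in $L^1\cap L^\infty$ on compact time intervals. Local existence is standard. For $N\le2$ it follows, with uniqueness, from the contraction principle. For $N\ge3$ one approximates $u_2^m$ by Lipschitz functions of $u_2$, and our results hold for every solution. Constants $C,c>0$ may depend on $N$, $d$ and the solution, but never on $x,y,t$.

\begin{Pro}\label{P1}
Solutions extend to all $t>0$ and satisfy $\int(u_1+u_2)dx=A$ and $\|u_i(t)\|_\infty\le C(1+t)^{-N/2}$, $i=1,2$.
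\end{Pro}

\begin{proof}
Integrating the Duhamel formulas gives the conservation of mass. The bound on $u_1$ follows from $u_1\le e^{t\Delta}a_1$. For $t_*$ in the interval of existence, let $Y=\sup_{0<t\le t_*}t^{N/2}\|u_2(t)\|_\infty<\infty$. Since $mN=2$, for $s\le t_*$ we have
\[
\|u_1u_2^m(s)\|_N\le\|u_1(s)\|_\infty\big(A\|u_2(s)\|_\infty\big)^{1/N}\le Cs^{-(N+1)/2}Y^{1/N}.
\]
Apply Duhamel's formula on $[(1-\sigma)t,t]$, with $0<\sigma\le\frac12$, and use $\|e^{sd\Delta}f\|_\infty\le Cs^{-1/2}\|f\|_N$. This gives
\[
Y\le C\sigma^{-N/2}+C\sigma^{1/2}Y^{1/N}\le C\sigma^{-N/2}+C\sigma^{1/2}(1+Y),
\]
with $C$ independent of $\sigma$ and $t_*$. Taking $\sigma$ small bounds $Y$ independently of $t_*$, and the claims follow.
\end{proof}

From now on we regard the equation for $u_1$ as linear, with the potential $V=u_2^m\le C/(1+t)$. Let $X_s$ be Brownian motion with generator $\Delta$, and let ${\bf E}^{y\to x}$ denote expectation for its bridge from $y$ to $x$ on $[0,t]$. By the Feynman--Kac formula, $u_1(x,t)=\int\Gamma(x,t;y)a_1(y)dy$, where
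\begin{equation}\label{Gam}
\Gamma(x,t;y)=G(x-y,t)\,{\bf E}^{y\to x}\exp\Big(-\int_0^tV(X_s,s)\,ds\Big).
\end{equation}
Put $w_y(x,t)=t^{N/2}\Gamma(\sqrt t\,x,t;y)$. Then
\begin{equation}\label{wy}
\tilde u_1=\int w_y\,a_1(y)\,dy,\qquad 0<w_y(x,t)\le G(x-y/\sqrt t,1),
\end{equation}
and $w_y$ solves
\begin{equation}\label{lin}
t\,w_t=-(\cL_0+\tilde V)w
\end{equation}
with $\tilde V=\tilde u_2^m$. For any bounded $\tilde V$, equation (\ref{lin}) is a bounded perturbation of a self-adjoint evolution in $\tau=\log t$. Its solutions with data in $\cH$ are therefore strong solutions after the initial time, which justifies the energy identities below.

We write $(\cdot,\cdot)$ and $\|\cdot\|_\cH$ for the scalar product and norm of $\cH$, and
\[
\|f\|_*=\sup_xe^{|x|^2/8}|f(x)| .
\]
This norm dominates those of $L^1\cap L^\infty$ and of every $\cB_q$. The following standard facts are proved in the Appendix.

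\begin{Lem}\label{spec}
\begin{enumerate}
\item[a)] If $W_0\ge0$ is bounded, continuous and not identically zero, the lowest eigenvalue of $\cL_0+W_0$ is positive.
\item[b)] The eigenvalue $E_\alpha$ is simple, and $\psi_\alpha$ is continuous, positive and radial. Both $E_\alpha$ and $\psi_\alpha\in\cH$ are $C^1$ functions of $\alpha^m$, with $E_0=0$ and $dE_\alpha/d(\alpha^m)>0$. For $0\le\alpha\le A$, the gap above $E_\alpha$ is at least some $g>0$, and $\|\jb x\psi_\alpha\|_\cH\le C$.
\item[c)] If $\tilde V\ge0$ is bounded and $w$ solves (\ref{lin}), then $\|w(et)\|_*\le C\|w(t)\|_\cH$. Moreover, $\|G(\cdot-z,1)\|_\cH+\|G(\cdot-z,1)\|_*\le C$ for $|z|\le1$.
\end{enumerate}
\end{Lem}

\section{Decay estimates.}

This section controls the potential. With $\delta\in(0,1)$ from Lemma \ref{first} below, set
\[
\theta(t)=\int(a_1+a_2)(y)\min\big\{1,(\jb y/\sqrt t)^\delta\big\}\,dy .
\]
This function decreases to zero, and $\theta(t/2)\le2\theta(t)$.

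\begin{Pro}\label{P2}
For all $N$ and all data, the following hold for $t\ge1$.
\begin{enumerate}
\item[a)] $\|\tilde u_1(t)\|_\infty+\|\tilde u_2(t)-A\phi\|_\infty\le C\theta(t)$, and $\tilde u_2\to A\phi$ in $L^1$.
\item[b)] With $\alpha$ as in (\ref{rho}), there is an $\epsilon(t)\geq 0$ such that $\int_1^\infty\epsilon(t)\,dt/t<\infty$ and
\[
-\epsilon(t)\le\tilde u_2(x,t)-\alpha(t)\phi(x)\le\epsilon(t)\jb x .
\]
\item[c)] If {\rm(D)} holds, then $\int_1^\infty\theta(t)^{m_0}dt/t<\infty$, and hence
\begin{equation}\label{dini}
\int_1^\infty\|\tilde u_2^m-A^m\phi^m\|_\infty\frac{dt}t<\infty .
\end{equation}
\end{enumerate}
\end{Pro}

We need two lemmas. The first says that reactant placed at $y$ begins to be consumed at an algebraic rate by the time $\jb y^2$.

\begin{Lem}\label{first}
There is a $\delta\in(0,1)$ such that $\|w_y(t)\|_*\le C(\jb y^2/t)^\delta$ for $t\ge\jb y^2$.
\end{Lem}

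\begin{proof}
Choose a ball on which $a_2$ has positive mass. Since $u_2\ge e^{td\Delta}a_2$, we get $\tilde u_2\ge ce^{-|x|^2/2d}$ for $t\ge1$. Thus $\tilde V\ge W_0$ for a fixed Gaussian $W_0$. By Lemma \ref{spec}a, there is a $\delta\in(0,1)$ with $t\frac d{dt}\|w_y\|_\cH^2\le-2\delta\|w_y\|_\cH^2$. By (\ref{wy}) and Lemma \ref{spec}c, $\|w_y(\jb y^2)\|_\cH\le C$. This proves the bound in the norm of $\cH$. For $t\ge e\jb y^2$, Lemma \ref{spec}c converts it to the norm $\|\cdot\|_*$. For $\jb y^2\le t\le e\jb y^2$, use (\ref{wy}) and Lemma \ref{spec}c directly.
\end{proof}

Start $X_s$ at $y$ and kill it at rate $V(X_s,s)$. Call the killing time $\zeta$ and the law ${\bf P}_y$. Then ${\bf P}_y(\zeta>t)=\int w_y(x,t)dx$, so $\zeta<\infty$ almost surely. The second lemma shows that the scale $r_\zeta=|X_\zeta|+\sqrt\zeta$ at which the particle reacts is comparable to the scale at which it starts.

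\begin{Lem}\label{scale}
For all $y$ and all $\lambda>0$,
\[
{\bf P}_y(r_\zeta>\lambda\jb y)\le C\lambda^{-\delta},\qquad{\bf P}_y(r_\zeta<|y|/\lambda)\le C\lambda^{-2}.
\]
\end{Lem}

\begin{proof}
We may assume $\lambda\ge16$. Doob's inequality for the unkilled motion gives ${\bf P}_y(\max_{s\le\sigma}|X_s-y|\ge b)\le2N\sigma/b^2$. By Lemma \ref{first}, ${\bf P}_y(\zeta>\lambda\jb y^2)\le C\lambda^{-\delta}$. If $\zeta\le\lambda\jb y^2$ and $r_\zeta>\lambda\jb y$, then $|X_\zeta-y|\ge\lambda\jb y/2$. This event has probability at most $8N/\lambda$. Finally, $r_\zeta<|y|/\lambda$ forces $\zeta<|y|^2/\lambda^2$ and $|X_\zeta-y|\ge|y|/2$, which has probability at most $8N/\lambda^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
By Proposition \ref{P1}, it suffices to consider $t\ge2$. Collect the sources of $u_2$ in a measure on $\R^N\times[0,\infty)$:
\[
d\nu(z,s)=a_2(z)\,dz\,\delta_0(ds)+(u_1V)(z,s)\,dz\,ds .
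\]
The second term is the law of $(X_\zeta,\zeta)$ under ${\bf P}_y$, integrated against $a_1(y)dy$. Hence $\nu$ has total mass $A$. Write $r=|z|+\sqrt s$. Duhamel's formula reads
\begin{equation}\label{duh}
\tilde u_2(x,t)=\int_{s\le t/2}\Phi\,d\nu+\ell(x,t),\qquad\Phi=G\big(x-z/\sqrt t,\ d(1-s/t)\big),
\end{equation}
where $\ell\ge0$ is the contribution of $t/2<s<t$. For $s\le t/2$ we have
\begin{equation}\label{Phi}
|\Phi-\phi(x)|\le C\min\Big\{1,\frac r{\sqrt t}\Big\},\qquad0\le\Phi\le\frac{C\jb x}{\jb{z/\sqrt t}}\le C\jb x\frac{\sqrt t}r .
\end{equation}
The first bound holds because $G$ is bounded and Lipschitz on $\R^N\times[d/2,d]$. The second uses $\jb\xi\le\sqrt2\jb x\jb{x-\xi}$ and $r/\sqrt t\le1+|z|/\sqrt t$.

To estimate $\ell$, use Lemma \ref{first} for $\jb y^2\le s$ and (\ref{wy}) for $\jb y^2>s$. For $s\geq1$ this gives $\tilde u_1(x,s)\le C\theta(s)$, and also $\tilde u_1(x,s)\le Ch(s)\jb x$, where
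\[
h(s)=\int a_1(y)\min\Big\{\Big(\frac{\jb y^2}s\Big)^\delta,\frac{\sqrt s}{\jb y}\Big\}dy .
\]
By Fubini's theorem, $\int_1^\infty h(s)\,ds/s<\infty$. We have $V\le C/s$, and convolution with a Gaussian of bounded variance maps $\jb x$ to a function bounded by $C\jb x$. Therefore
\begin{equation}\label{late}
\ell(x,t)\le C\theta(t),\qquad\ell(x,t)\le C\jb x\int_{t/2}^th(s)\frac{ds}s .
\end{equation}

a) Since $\delta<1$, Lemma \ref{scale} gives
\[
{\bf E}_y\min\{1,r_\zeta/\sqrt t\}=\int_0^1{\bf P}_y(r_\zeta>\sigma\sqrt t)\,d\sigma\le C\min\{1,(\jb y/\sqrt t)^\delta\}.
\]
Hence $\int\min\{1,r/\sqrt t\}\,d\nu\le C\theta(t)$, and in particular $\nu\{s>t/2\}\le C\theta(t)$. The uniform bound now follows from (\ref{duh})--(\ref{late}). Convergence in $L^1$ follows from Scheff\'e's lemma, because $\int\tilde u_2\le A$.

b) Let $\alpha_0(t)=\nu\{2r^2\le t\}$. On this set $s\le t/2$. By (\ref{Phi}), its contribution to (\ref{duh}) differs from $\alpha_0(t)\phi(x)$ by at most $C\int_{2r^2\le t}(r/\sqrt t)\,d\nu$. The rest of the integral in (\ref{duh}) lies between $0$ and $C\jb x\int_{2r^2>t}(\sqrt t/r)\,d\nu$. By Fubini's theorem, both of these $\nu$-integrals are integrable against $dt/t$. So is the last integral in (\ref{late}).

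It remains to check that $\int_1^\infty|\alpha_0-\alpha|\,dt/t<\infty$. We have
\[
\int_1^\infty\big|1_{\{2r^2\le t\}}-1_{\{|y|^2\le t\}}\big|\frac{dt}t=\Big|\log\frac{\max(1,2r^2)}{\max(1,|y|^2)}\Big|\le\log^+\frac{4r^2}{\jb y^2}+\log^+\frac{|y|^2}{r^2}.
\]
For the mass coming from $a_2(y)$ we have $r=|y|$, and the right side is at most $\log4$. For the mass coming from $a_1(y)$ we have $r=r_\zeta$, and the expectation of the right side is bounded uniformly in $y$ by Lemma \ref{scale}. Integration in $y$ proves b).

c) Put $T_0=A$ and $T_j=T(2^{j-1})$ for $j\ge1$. A dyadic decomposition gives $\theta(4^k)\le C\sum_{j=0}^k2^{-\delta(k-j)}T_j$. Since $m_0\le1$, it follows that $\sum_k\theta(4^k)^{m_0}\le C\sum_jT_j^{m_0}$, which is finite by (D). Finally, $s\mapsto s^m$ is H\"older continuous of order $m_0$ on bounded sets, so a) gives (\ref{dini}).
\end{proof}

\section{Self-similarity.}

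We treat two cases together.

\medskip\noindent
{\it Case I.} $N\le2$, the data are arbitrary, and $\alpha,\rho$ are given by (\ref{rho}).

\noindent
{\it Case II.} $N$ is arbitrary, (D) holds, and we take instead $\alpha\equiv A$ and $\rho(t)=t^{E_A}$.

\begin{Pro}\label{P3}
In either case,
\begin{equation}\label{low}
\liminf_{t\to\infty}\ \inf_{|x|\le R}\rho(t)\tilde u_1(x,t)>0\qquad\text{for every }R .
\end{equation}
If $\int\rho(\jb y^2)a_1\,dy<\infty$, then $\rho(t)\tilde u_1\to B\psi_A$ in $L^1\cap L^\infty$ for some $B\in(0,\infty)$.
\end{Pro}

Case I contains Theorem \ref{T2}. Case II proves the sufficiency of (\ref{crit}) in Theorem \ref{T1}, since (\ref{crit}) implies (D) when $N\le2$. The proof rests on the following lemma, which is proved in the Appendix.

\begin{Lem}\label{Lev}
Let $\alpha:[1,\infty)\to[0,A]$ be non-decreasing with limit $A$, with $\alpha^m$ locally Lipschitz, and let $\rho(t)=\exp\int_1^tE_{\alpha(s)}ds/s$. Let $\tilde V\ge0$ be bounded, let $\tilde V(\cdot,t)\to A^m\phi^m$ uniformly, and suppose that
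\begin{equation}\label{hyp}
-\epsilon(t)\le\tilde V(x,t)-\alpha(t)^m\phi^m(x)\le\epsilon(t)\jb x,\qquad\epsilon\ge0,\quad\int_1^\infty\epsilon(t)\frac{dt}t<\infty .
\end{equation}
Let $w$ solve (\ref{lin}) for $t\ge t_0\ge1$, with $w(t_0)\in\cH$ strictly positive. Then:
\begin{enumerate}
\item[a)] $\rho(t)\|w(t)\|_\cH\le C\rho(t_0)\|w(t_0)\|_\cH$, with $C$ independent of $t_0$ and $w$;
\item[b)] $\|\rho(t)w(t)-b\psi_A\|_*\to0$ for some $b>0$.
\end{enumerate}
\end{Lem}

\begin{proof}[Proof of Proposition \ref{P3}]
We apply Lemma \ref{Lev} with $\tilde V=\tilde u_2^m$, which converges uniformly by Proposition \ref{P2}a. In Case I, $\alpha^m$ is locally Lipschitz because the data are bounded and $m\geq 1$. Also $s\mapsto s^m$ is increasing and Lipschitz on bounded sets, so (\ref{hyp}) follows from Proposition \ref{P2}b. In Case II, (\ref{hyp}) follows from (\ref{dini}).

Take $w=w_y$ and $t_0=\jb y^2$, so that $\|w(t_0)\|_\cH\le C$. Since $\rho(t)\le\rho(et)\le e^{E_A}\rho(t)$, we can pass from $\|\cdot\|_\cH$ to $\|\cdot\|_*$ as in Lemma \ref{first}. We obtain
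\[
\|\rho(t)w_y(t)\|_*\le C\rho(\jb y^2)\quad(t\ge\jb y^2),\qquad\|\rho(t)w_y(t)-b(y)\psi_A\|_*\to0,
\]
with $0<b(y)\le C\rho(\jb y^2)$. Fatou's lemma in (\ref{wy}) gives (\ref{low}).

Suppose now that $\int\rho(\jb y^2)a_1<\infty$, and split
\begin{equation}\label{split}
\rho(t)\tilde u_1=\int_{\jb y^2\le t}\rho(t)w_y\,a_1\,dy+\int_{\jb y^2>t}\rho(t)w_y\,a_1\,dy .
\end{equation}
By dominated convergence, the first term tends to $B\psi_A$ in the norm $\|\cdot\|_*$, where $B=\int b\,a_1\,dy\in(0,\infty)$. By (\ref{wy}), the norm of the second term in $L^1\cap L^\infty$ is at most $C\int_{\jb y^2>t}\rho(\jb y^2)a_1\,dy$, which tends to zero.
\end{proof}

\begin{proof}[Proof of the weighted convergence in Remark \ref{R1}]
Let $a_1,a_2\in\cB_q$ with $q>N+2E_A$, and use Case II. For $t\ge2$ and $\jb y^2>t$ we have $a_1(y)\le Ct^{-q/2}\jb{y/\sqrt t}^{-q}$. By (\ref{wy}), the second term in (\ref{split}) is then at most $Ct^{E_A+(N-q)/2}\jb x^{-q}$. This tends to zero in $\cB_q$.

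If $N\le2$, then $\|u_1u_2^{m-1}\|_\infty\le C\theta(t)/t$ for $t\geq1$, which is integrable. Hence $u_2\le Ce^{td\Delta}a_2$. The same splitting gives $\tilde u_2\le Ce^{-|x|^2/8d}+Ct^{(N-q)/2}\jb x^{-q}$. Together with uniform convergence, this yields $\tilde u_2\to A\phi$ in $\cB_q$.
\end{proof}

\section{Slowly decaying data.}

We now prove Theorem \ref{T3} and the rest of Theorem \ref{T1}. Write $E=E_A$. The kernel $K$ is defined by
\begin{equation}\label{K}
K(x,t;y)=G(x-y,t)\,{\bf E}^{y\to x}\exp\Big(-\int_0^tW(X_s,s)\,ds\Big),\qquad y\ne0 .
\end{equation}
The time integral is almost surely finite, because $X_s\to y\neq0$ as $s\to0$. Hence $0<K\le G(x-y,t)$. Brownian scaling gives $t^{N/2}K(\sqrt t\,x,t;y)=K(x,1;y/\sqrt t)$, so
\begin{equation}\label{Ut}
\tilde U(x,t)=\int K(x,1;y/\sqrt t)\,a_1(y)\,dy .
\end{equation}
For $|y|=1$, apply Lemmas \ref{Lev} and \ref{spec}c to $w=K(\cdot,1;y/\sqrt t)$, with $\alpha\equiv A$ and $\tilde V=A^m\phi^m$. By rotation invariance, the resulting estimates and limit do not depend on the direction of $y$. Thus there is a $\kappa>0$ such that
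\begin{equation}\label{kappa}
\|K(\cdot,1;z)\|_*\le C|z|^{2E}\quad(|z|\le1),\qquad
\lim_{z\to0}\big\||z|^{-2E}K(\cdot,1;z)-\kappa\psi_A\big\|_*=0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}]
a) Fix $\eta>0$. By (\ref{dini}), there is a $t_1\ge1$ with $\int_{t_1}^\infty\|V-W\|_\infty dt\le\eta$. We first compare $u_1$ and $U$ at time $t_1$.

For $s>0$, the function $u_2(\cdot,s)$ is integrable, and it is uniformly continuous by Duhamel's formula. It therefore vanishes at infinity. Since $V$ is bounded and $W$ is explicit, dominated convergence gives
\[
\int_0^{t_1}\sup_{|x|\ge R/2}(V+W)(x,s)\,ds\longrightarrow0\qquad(R\to\infty).
\]
The bridge from $y$ to $x$ is the straight segment plus a centered bridge whose law does not depend on $x,y$. If the segment avoids the ball $\{|z|\le R\}$, the bridge avoids $\{|z|\le R/2\}$ with probability tending to $1$ as $R\to\infty$, uniformly in $x,y$. Fix $R$ so large that, for all such pairs and for $t=t_1$, the expectations in (\ref{Gam}) and (\ref{K}) both lie in $[e^{-\eta},1]$. For these pairs, $|\Gamma-K|\le(e^\eta-1)K$.

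If the segment meets $\{|z|\le R\}$, then $|x-y|\ge|x|-R$, and we use $|\Gamma-K|\le G(x-y,t_1)$. Integrating against $a_1$, we find
\[
|u_1(x,t_1)-U(x,t_1)|\le(e^\eta-1)U(x,t_1)+f(x),\qquad f(x)=Ce^{-(|x|-R)_+^2/4t_1}.
\]

Let $S(t)$ be the evolution operator of $\partial_t-\Delta+W$ from time $t_1$ to time $t$. Then $U(t)=S(t)U(t_1)$. By the choice of $t_1$ and the comparison principle,
\[
e^{-\eta}S(t)u_1(t_1)\le u_1(t)\le e^\eta S(t)u_1(t_1).
\]
It follows that $|u_1(t)-U(t)|\le(e^{2\eta}-1)U(t)+e^\eta S(t)f$.

The function $f(\sqrt{t_1}\,\cdot)$ belongs to $\cH$, and in scaled variables $S(t)$ is $(t/t_1)^{-\cL_A}$. By the spectral theorem and Lemma \ref{spec}c, the scaled version of $S(t)f$ is at most $C_\eta t^{-E}e^{-|x|^2/8}$ for $t\ge et_1$. Since $\eta$ is arbitrary, (\ref{uU}) follows.

b) Given $R$, (\ref{kappa}) provides $c,\sigma>0$ such that $K(x,1;z)\ge c|z|^{2E}$ for $|x|\le R$ and $|z|^2\le\sigma$. By (\ref{Ut}), $t^E\tilde U\ge cJ(\sigma t)\to\infty$ on $\{|x|\le R\}$. In particular $t^E\|\tilde U\|_p\to\infty$. The remaining claims follow from (\ref{uU}).

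c) If $J$ is bounded, it is slowly varying, and (\ref{main}) holds by Proposition \ref{P3}. So assume $J(\infty)=\infty$, and put $Q(t)=\int_{|y|^2>t}a_1\,dy$. We claim that
\begin{equation}\label{sv}
J\text{ is slowly varying}\iff t^EQ(t)=o(J(t)).
\end{equation}
One direction follows from $J(2t)-J(t)\le(2t)^EQ(t)$. For the other, suppose that $J(2s)\le(1+\eta)J(s)$ for $s\ge t$, with $1+\eta<2^E$. Then
\[
t^EQ(t)\le\sum_{k\ge0}2^{-kE}\big(J(2^{k+1}t)-J(2^kt)\big)\le\frac{\eta J(t)}{1-2^{-E}(1+\eta)} .
\]
This proves (\ref{sv}).

Let $J$ be slowly varying, and split (\ref{Ut}) at $|y|^2=\sigma t$, where $0<\sigma<1$. By (\ref{kappa}), in the norm of $L^1\cap L^\infty$,
\[
\|t^E\tilde U-\kappa J(\sigma t)\psi_A\|\le\omega(\sigma)J(\sigma t)+Ct^EQ(\sigma t),
\]
where $\omega(\sigma)\to0$ as $\sigma\to0$. Divide by $J(t)\sim J(\sigma t)$. Let $t\to\infty$, using (\ref{sv}), and then let $\sigma\to0$. We get $t^E\tilde U/J\to\kappa\psi_A$. By (\ref{uU}) this gives (\ref{Jlim}), and hence the convergence of the normalized solution.

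Conversely, let $M(t)=\|\tilde u_1(t)\|_1$ and suppose that $\tilde u_1/M\to\psi_A/\|\psi_A\|_1$ in $L^1$. Then
\[
-\frac{tM'(t)}{M(t)}=\frac1{M}\int\tilde u_2^m\,\tilde u_1\,dx\longrightarrow\frac{\int A^m\phi^m\psi_A\,dx}{\int\psi_A\,dx}=E .
\]
The last equality comes from integrating $\cL_A\psi_A=E\psi_A$. Hence $M(\lambda t)/M(t)\to\lambda^{-E}$ for each $\lambda>0$. By b), $\tilde U/M$ also tends to $\psi_A/\|\psi_A\|_1$ in $L^1$.

If $R$ is large and $|z|\ge2R$, Brownian motion from $z$ stays in $\{|x|>R\}$ up to time $1$ with probability close to $1$. Along such paths $\int_0^1W\,ds$ is small. So $\int_{|x|>R}K(x,1;z)\,dx\ge\frac12$. Since $\|\psi_A\|_*<\infty$, (\ref{Ut}) gives
\[
\tfrac12Q(4R^2t)\le\int_{|x|>R}\tilde U\,dx\le\big(Ce^{-R^2/9}+o(1)\big)M(t).
\]
Therefore $\limsup_{t\to\infty}Q(t)/M(t)\le C(2R)^{2E}e^{-R^2/9}$ for every large $R$, that is, $Q=o(M)$. On the other hand, (\ref{Ut}) and (\ref{kappa}) give $M\sim\|\tilde U\|_1\le Ct^{-E}J+Q$. Thus $t^EQ=o(J)$, and $J$ is slowly varying by (\ref{sv}).
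\end{proof}

The first limit in Remark \ref{R2} is (\ref{Jlim}), with $J(t)\sim\frac12c|S^{N-1}|\log t$. For the second, write
\[
t^{(q-N)/2}\tilde U=\int K(\cdot,1;z)\,t^{q/2}a_1(\sqrt t\,z)\,dz .
\]
In $L^1\cap L^\infty$, the norm of the integrand is at most $C\min(|z|^{2E},1)|z|^{-q}$, which is integrable for $N<q<N+2E$. Dominated convergence and (\ref{uU}) give the limit.

\begin{proof}[Proof of Theorem \ref{T1}]
The statement on $\tilde u_2$ is Proposition \ref{P2}a, and the sufficiency of (\ref{crit}) was shown in Section 4. Suppose that (\ref{crit}) fails.

If (D) holds, then $a_2$ has a finite logarithmic moment, so $J(\infty)=\infty$. Theorem \ref{T3}b gives $t^E\tilde u_1\to\infty$ uniformly on compact sets.

If (D) fails, then $N\le2$ by assumption, and $\int_1^\infty T(\sqrt s)\,ds/s=\infty$. Take $\alpha,\rho$ as in (\ref{rho}). By Lemma \ref{spec}b, $E-E_{\alpha(s)}\ge cT(\sqrt s)$ for large $s$. Hence
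\[
\frac{t^E}{\rho(t)}=\exp\int_1^t\big(E-E_{\alpha(s)}\big)\frac{ds}s\longrightarrow\infty,
\]
and (\ref{low}) gives the same conclusion. In both cases (\ref{main}) is impossible.
\end{proof}

\appendix
\section*{Appendix: Proofs of Lemmas \ref{spec} and \ref{Lev}.}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\begin{proof}[Proof of Lemma \ref{spec}]
Multiplication by $e^{|x|^2/8}$ is unitary from $\cH$ to $L^2(dx)$. It transforms $\cL_\alpha$ into
\begin{equation}\label{osc}
-\Delta+\frac{|x|^2}{16}-\frac N4+\alpha^m\phi^m .
\end{equation}
For $\alpha=0$ this is a harmonic oscillator with lowest eigenvalue $0$ and a Gaussian ground state. Adding a bounded potential preserves self-adjointness and compactness of the resolvent. The ground state remains simple and positive \cite[Section XIII.12]{RS}, and it is continuous by elliptic regularity.

If $\cL_0+W_0$ had lowest eigenvalue $0$, its ground state $f>0$ would satisfy $(f,W_0f)=0$, which is impossible. This proves a).

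Simplicity makes $\psi_\alpha$ radial. It also makes $E_\alpha$ and $\psi_\alpha$ analytic in $\alpha^m$ \cite[Section XII.2]{RS}, with $dE_\alpha/d(\alpha^m)=(\psi_\alpha,\phi^m\psi_\alpha)>0$. The gap is a positive continuous function of $\alpha$, so it is bounded below on $[0,A]$. From (\ref{osc}) we get $\||x|\psi_\alpha\|_\cH^2\le16(E_A+N/4)$. This proves b).

For c), note that $|w(et)|\le e^{-\cL_0}|w(t)|$. By Mehler's formula, $e^{-\cL_0}$ has kernel $G(x-e^{-1/2}y,1-e^{-1})$. A Gaussian integration gives
\[
\int G(x-e^{-1/2}y,1-e^{-1})^2e^{-|y|^2/4}dy=C\exp\Big(-\frac{|x|^2}{2(1+e^{-1})}\Big)\le Ce^{-|x|^2/4},
\]
and the Cauchy--Schwarz inequality proves the first bound. The bounds on $G(\cdot-z,1)$ are immediate.
\end{proof}

The form (\ref{osc}) also gives the growth of $E_A$ stated in Remark \ref{R1}. Fix $\eta\in(0,1)$. Where $|x|^2\le4d(1-\eta)\log A$, we have $A^m\phi^m\ge cA^{m\eta}$. Elsewhere, $|x|^2/16\ge(1-\eta)\frac d4\log A$. Thus $E_A\ge(1-\eta)\frac d4\log A-\frac N4$ for large $A$. A fixed test function, translated to a unit ball centered at distance $1+2\sqrt{d\log A}$ from the origin, gives $E_A\le\frac d4\log A+O(\sqrt{\log A})$.

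\begin{proof}[Proof of Lemma \ref{Lev}]
We use the time $\tau=\log t$, write a prime for $d/d\tau$, and drop the subscript on $\|\cdot\|_\cH$. For the moment, $w(t_0)\in\cH$ may have any sign. Put
\[
z=\rho w,\qquad p=\psi_\alpha,\qquad\beta=(z,p),\qquad D=\tilde V-\alpha^m\phi^m,\qquad\epsilon_1=\epsilon+(\alpha^m)' .
\]
The function $\epsilon_1\ge0$ is integrable in $\tau$, because $\alpha^m$ is monotone and bounded. By (\ref{hyp}) and Lemma \ref{spec}b, $\|p'\|+\|Dp\|\le C\epsilon_1$.

The equation for $z$ is $z'=-(\cL_\alpha-E_\alpha+D)z$. The spectral gap and the bound $D\ge-\epsilon$ give
\begin{equation}\label{energy}
\tfrac12(\|z\|^2)'\le-g(\|z\|^2-\beta^2)+\epsilon\|z\|^2 .
\end{equation}
Since $\beta^2\le\|z\|^2$, Gronwall's inequality gives $\|z(\tau)\|\le C\|z(\tau_0)\|$. This is a).

Next, $(\cL_\alpha-E_\alpha)p=0$, so $\beta'=(z,p')-(z,Dp)$. Thus $|\beta'|\le C\epsilon_1\|z(\tau_0)\|$, and $\beta$ has a limit $b$ with
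\begin{equation}\label{blim}
|b-\beta(\tau_0)|\le C\|z(\tau_0)\|\int_{\tau_0}^\infty\epsilon_1\,d\tau .
\end{equation}
By (\ref{energy}), the quantity $Z=\|z-\beta p\|^2=\|z\|^2-\beta^2$ satisfies
\[
Z'\le-2gZ+C\epsilon_1\|z(\tau_0)\|^2 .
\]
Hence $Z\to0$. Since $p\to\psi_A$, we conclude that $z\to b\psi_A$ in $\cH$.

We now show that $b>0$ for positive data. For any starting time $\sigma\geq 0$, the map $z(\sigma)\mapsto b$ is a bounded linear functional on $\cH$. It is non-negative on non-negative functions, so $b=(z(\sigma),f_\sigma)$ for some $f_\sigma\ge0$. Apply (\ref{blim}) with $\tau_0=\sigma$ and $z(\sigma)=p(\sigma)$. This gives
\[
(p(\sigma),f_\sigma)\ge1-C\int_\sigma^\infty\epsilon_1\,d\tau>0
\]
for large $\sigma$, so $f_\sigma\not\equiv0$. The solution in the lemma is strictly positive at time $\sigma$, by the Feynman--Kac formula. Therefore its limit $b$ is positive.

Finally, we improve the norm. Since $\|\tilde V-A^m\phi^m\|_\infty+|E_\alpha-E_A|\to0$ and $z>0$, the comparison principle gives
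\[
z(\tau+1)=(1+o(1))\,e^{E_A}e^{-\cL_A}z(\tau),
\]
with $o(1)$ uniform in $x$. By Lemma \ref{spec}c, the operator $e^{E_A}e^{-\cL_A}$ is bounded from $\cH$ to the norm $\|\cdot\|_*$, and it fixes $\psi_A$. Hence $\|\psi_A\|_*<\infty$ and $\|z(\tau+1)-b\psi_A\|_*\to0$. This proves b).
\end{proof}

\end{document}
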